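\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\g}{\gamma}
\newcommand{\ot}{\otimes}
\newcommand{\fa}{\mathfrak a}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\dlog}{dlog}

\begin{document}
\title[Vector fields on products]{Some new vector fields on products of real projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Statement of results}\label{intro}
The span of a manifold is the largest number of vector fields on it which are independent at every point. We show that a product of real projective spaces can have larger span than its factors account for, and we find the asymptotic size of the excess. Write $\nu(n)$ for the exponent of 2 in $n$. By the theorems of Hurwitz, Radon, and Adams (\cite{Ad}), the span of $P^n$ is
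$$V(n)=8a+2^b-1,\qquad\text{where }\nu(n+1)=4a+b,\quad 0\le b\le3.$$
Thus $V(n)$ is within 1 of $2\nu(n+1)$.

\begin{thm}\label{main1}
Suppose that $\nu(m+1)\ge4$ is congruent to $0$ or $1$ mod $4$, that $\nu(n+1)\ge2$ is congruent to $1$ or $2$ mod $4$, and that $n\ne3$. Then
$$\spn(P^m\times P^n)>\spn(P^m)+\spn(P^n).$$
For example, $\spn(P^{15}\times P^{11})\ge12$, while the factors have spans $8$ and $3$.
\end{thm}

In the next two theorems, $h\ge2$ and $\delta>0$ are fixed, and
$$X=P^{n_1}\times\cdots\times P^{n_h},\qquad \rho=\nu(n_1+1)+\cdots+\nu(n_h+1).$$

\begin{thm}\label{main2}
If $\rho$ is sufficiently large and $\nu(n_i+1)\ge(\log_2\rho)^2$ for all $i$, then
\begin{enumerate}
\item $\spn(X)\ge(2^{h+2}-2-\delta)\rho$, and
\item $\spn(X)\le(2^{h+2}-2)\rho+C\log_2\rho$, where $C$ depends only on $h$.
\end{enumerate}
\end{thm}

\begin{thm}\label{main3}
If $\rho$ is sufficiently large and $n_i\ge2^{h+1}\rho$ for all $i$, then $\spn(X)\ge(2^{h+1}-2-\delta)\rho$.
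\end{thm}

Whether $\spn(P^m\times P^n)$ always equals $V(m)+V(n)$ is the question studied, and left open, by Davis in \cite{Da}. Theorem \ref{main1} answers it in the negative. Stiefel--Whitney classes give equality unless $m$ or $n$ is $15$ mod $16$. To our knowledge, the best previous lower bound for $\spn(X)$ was in every case the sum of the spans, which is about $2\rho$. Theorem \ref{main2} says that the true value is asymptotic to $2^{h+1}-1$ times this sum. For two factors the ratio is 7, and in particular
$$\spn(P^n\times P^n)/\spn(P^n)\to14\quad\text{as }\nu(n+1)\to\infty.$$
Theorem \ref{main3} allows even-dimensional factors. Such a factor has span 0, and yet multiplying $P^m$ by a large one asymptotically at least triples the span.

Upper bounds for two factors were obtained from $KO$-theory by Suzuki (\cite{Su}), and much stronger ones from $BP$-theory by Davis (\cite{Da}). Theorem \ref{main2}(2) rests on the same complex-oriented Euler class as \cite{Da}. It gives an estimate for any number of factors, but does not replace the explicit bounds found there. Part (1) shows that this obstruction is asymptotically sharp for $h\ge2$. We do not determine the exact span, nor the best constant in Theorem \ref{main3}. Because our lower bounds use the nilpotence theorem, we do not say how large $\rho$ must be.

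Our approach resembles the method used by Davis and Zelov (\cite{DZ}), following \cite{DM}, to find sections of multiples of the Hopf bundle. An obstruction is measured by the power of 2 in a binomial coefficient, and this power is compared with the order of the group in which the obstruction lies. They do so in a Postnikov tower with a few stages. Here the number of stages is unbounded, so we make the comparison for the entire obstruction at once. We prove that it is divisible by nearly $2^\rho$, as the coefficients $\binom{n_i+1}{l}$ suggest. For a single projective space this only recovers the Hurwitz--Radon fields asymptotically. In a product, however, each factor can lend powers of 2 to the others. This lets us write the obstruction as a multiple of a particular element of a Burnside ring, whose order is much smaller.

\section{Proof of the examples}\label{examples}
We begin with notation which is used throughout, and then prove Theorem \ref{main1}.

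If $W$ is a virtual vector bundle over $B$ and $F$ is a spectrum, $F^W(B)$ denotes the group $F^0(B^{-W})$, where $B^{-W}$ is the Thom spectrum. For connective $F$, this is 0 when the rank of $W$ exceeds $\dim B$. We write $\pi^W(B)$ when $F$ is the sphere spectrum $S$. A vector bundle $W$ has an Euler class $e(W)\in\pi^W(B)$, represented by the fiberwise zero section $S^0\to S^W$, and $e(W\oplus W')=e(W)e(W')$. Tangent bundles are denoted by $\tau$, and the Hopf bundle by $\xi$, so that $\tau\oplus1=(n+1)\xi$ over $P^n$. The following fact is standard.

\begin{prop}[{\cite[\S2]{Cr}}]\label{one}
An $r$-plane bundle $W$ over a finite complex of dimension less than $2r-2$ has a nowhere zero section if and only if $e(W)=0$.
\end{prop}

Let $v=V(n)$. The Hurwitz--Radon construction gives matrices $J_0=1,J_1,\ldots,J_v$ such that $g(s)=\sum s_iJ_i$ defines a based map $g:S^v\to O(n+1)$. The vector fields $x\mapsto J_ix$ split the tangent bundle of $P^n$ as $\tau'_n\oplus\R^v$. Let $\eta$ denote the Hopf map.

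\begin{lem}\label{eta}
For $m$ and $n$ as in Theorem \ref{main1}, the class $e(\tau'_m)$ is divisible by $\eta$, and $\eta\cdot e(\tau'_n)=0$.
\end{lem}
\begin{proof}
For any $n$, regard $(n+1)\xi$ as $S^n\times_{\Z/2}\R^{n+1}$. Its sphere bundle, with base section $[x,x]$, is the fiberwise sphere $S^\tau$. The formula $([x],A)\mapsto[x,Ax]$ is a fiberwise based map $P^n\times O(n+1)\to S^\tau$. It induces homomorphisms
$$\phi:\pi_i(O(n+1))\to\pi^{\tau-i}(P^n),$$
which commute with composition with $\eta$ for $i\ge2$. (This is a form of the equivariant $J$-homomorphism; compare \cite{BS}.) The map $s\mapsto[x,g(s)x]$ is the inclusion of $S(\R^{v+1})$ in $S(\tau_n'\oplus\R^{v+1})$, which is the $v$-fold suspension of the zero section of $\tau'_n$. Hence $e(\tau'_n)=\phi(g)$.

Now $V(m)\ge8$ is congruent to 0 or 1 mod 8. By Bott periodicity, every element of $\pi_{V(m)}(O(m+1))$ is a composite with $\eta$. Also $V(n)\ge3$ is congruent to 1 or 3 mod 8, so $\pi_{V(n)+1}(O(n+1))=0$. All these groups are in the stable range, since $n\ne3$. Both claims follow by applying $\phi$.
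\end{proof}

By the lemma, $e(\tau'_m\times\tau'_n)=e(\tau'_m)\times e(\tau'_n)=0$. The bundle $\tau'_m\times\tau'_n$ has rank $r=m+n-V(m)-V(n)$. Our hypotheses give $m-2V(m)\ge-1$ and $n-2V(n)\ge5$, so $m+n<2r-2$. Proposition \ref{one} now provides one more vector field, and Theorem \ref{main1} is proved.

\section{Proof of lower bounds}\label{lower}
This section contains the proofs of Theorem \ref{main2}(1) and Theorem \ref{main3}. Let $\la$ be the Hopf bundle over an auxiliary projective space $P^{k-1}$. The next result, which goes back to Haefliger and Hirsch, reduces the problem to the vanishing of one class.

\begin{prop}[\cite{HH}, {\cite[\S2]{Cr}}, \cite{Ko}]\label{many}
A closed manifold $X$ of dimension at least $2k+2$ has $\spn(X)\ge k$ if and only if the class $\g=e(\tau\ot\la)\in\pi^{\tau\ot\la}(X\times P^{k-1})$ is zero.
\end{prop}

For our $X$ we have $\g=\g_1\cdots\g_h$, where $\g_i$ is pulled back from $P^{n_i}\times P^{k-1}$.

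We write tensor products of line bundles as products, and identify the real characters of an elementary abelian 2-group $G$ with line bundles over $BG$. For a line bundle $\chi$ over $B$, let $t_\chi\in\pi^0(B)$ be the transfer of 1 from the associated double cover. Then $t_\chi$ annihilates every class whose pullback to that cover is 0. Put $\eps_\chi=2-t_\chi$. This class pulls back to 0 on the cover. Therefore $\eps_\chi^2=2\eps_\chi$, and $\eps_\chi$ is a multiple of $e(\chi)$ by the Gysin sequence. Define
$$\eps_G=\prod_{\chi\ne1}\eps_\chi\in\pi^0(BG).$$

The two numbers to be compared are given by the following theorems.

\begin{thm}\label{div}
Let $L=\lceil\log_2(k+2)\rceil$ and $c(k)=L(L+9)/2$. If $j=\nu(n+1)-c(k)\ge0$, then over $P^n\times P^{k-1}$ we have $e(\tau\ot\la)=2^jy$ for some class $y$ with $t_\la y=0$.
\end{thm}

\begin{thm}\label{order}
Let $G=(\Z/2)^d$, $N=2^d-1$, and $\delta>0$. If $j$ is sufficiently large, then $2^j\eps_G$ vanishes on the skeleton of $BG$ of dimension $\lfloor(2N-\delta)j\rfloor$.
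\end{thm}

We first deduce the lower bounds from them. Let $G=(\Z/2)^{h+1}$ and $N=2^{h+1}-1$. The Hopf bundles $\xi_1,\ldots,\xi_h,\la$ classify a map $X\times P^{k-1}\to BG$. Let $\eps'$ be the product of the $N-2$ classes $\eps_\chi$ with $\chi\ne1,\xi_1,\xi_1\la$.

\begin{lem}\label{lend}
Suppose that $n_i\ge k$ and $\g_i=2^{j_i}y_i$ for all $i$, where $y_i$ is a class on $P^{n_i}\times P^{k-1}$. Suppose also that $t_\la y_1=0$ and $j_1\ge N$. Put $J=\sum j_i$. Then
\begin{enumerate}
\item $\g=2^{J-N+2}\eps'\,y_1\cdots y_h$, and
\item if $j_2\ge N$, then $\g=2^{J-N}\eps_G\,y_1\cdots y_h$.
\end{enumerate}
\end{lem}
\begin{proof}
Fix $l$, and let $X'$ be the product of the factors of $X$ other than $P^{n_l}$. Let $z$ be any element of $\pi^{\tau\ot\la}(X'\times P^{k-1})$. We claim that
\begin{equation}\label{kill}
\eps_\la\eps_\chi\cdot\g_lz=2\eps_\la\cdot\g_lz\qquad\text{whenever $\chi$ involves $\xi_l$.}
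\end{equation}
Write $\chi=\xi_l\psi$, with $\psi$ defined over $X'\times P^{k-1}$. We have $e(\la)\g_l=e((n_l+1)\xi_l\la)$, and on the double cover belonging to $\chi$ the bundles $\xi_l$ and $\psi$ are isomorphic. So on that cover $e(\la)\g_lz$ is pulled back from the class $e((n_l+1)\psi\la)z$ on $X'\times P^{k-1}$. The latter is 0, because its twist has rank $\dim X'+n_l+1>\dim X'+k-1$. Thus $t_\chi e(\la)\g_lz=0$. Since $\eps_\la$ is a multiple of $e(\la)$, this proves (\ref{kill}).

Let $x=y_1\g_2\cdots\g_h$. Then $\eps_\la x=2x$. Every factor of $\eps'$ other than $\eps_\la$ belongs to a character involving some $\xi_l$ with $l\ge2$. So (\ref{kill}) gives $\eps'x=2^{N-2}x$. Hence $\g=2^{j_1}x=2^{j_1-N+2}\eps'x$, which is (1).

If $j_2\ge N$, we may rewrite (1) as $\g=2^{J-j_1-N}\cdot4\eps'x'$, where $x'=\g_1y_2\cdots y_h$. Since $\eps_\la$ divides $\eps'$, equation (\ref{kill}) with $l=1$ gives $\eps_Gx'=4\eps'x'$. This yields (2).
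\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}(1) and Theorem \ref{main3}]
We may assume $\delta<1$. For Theorem \ref{main2}(1), take $k=\lceil(2N-\delta)\rho\rceil$. Then $c(k)=\frac12(\log_2\rho)^2+O(\log\rho)$. For large $\rho$ we have $n_i\ge2k+2$, and each $j_i=\nu(n_i+1)-c(k)$ is at least $N$. By Theorem \ref{div} and Lemma \ref{lend}(2),
$$\g=2^{J-N}\eps_G\cdot y_1\cdots y_h,\qquad J=\rho-hc(k).$$
By Theorem \ref{order}, applied with $\delta/2$, the class $2^{J-N}\eps_G$ has skeletal filtration at least $k$. The class $y_1\cdots y_h$ has skeletal filtration at least $\dim X$, the rank of its twist. These filtrations add in a product, and $X\times P^{k-1}$ has dimension less than $\dim X+k$. So $\g=0$, and Proposition \ref{many} applies.

For Theorem \ref{main3}, take $k=\lceil(2^{h+1}-2-\delta)\rho\rceil$, so that $n_i>k$. Order the factors so that $\nu(n_1+1)\ge\rho/h$. Use Theorem \ref{div} for those $i$ with $\nu(n_i+1)\ge c(k)$, and put $j_i=0$ and $y_i=\g_i$ for the rest. Then $J\ge\rho-hc(k)$, and Lemma \ref{lend}(1) applies for large $\rho$. The class $\eps'$ is a multiple of $\eps_{G'}$, where $G'$ is the quotient of rank $h$ whose characters are generated by $\xi_2,\ldots,\xi_h,\la$. Theorem \ref{order} for $G'$ gives $\g=0$ as before.
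\end{proof}

We turn to Theorem \ref{div}. Let $M_j$ be the mod $2^j$ Moore spectrum. For $j\ge5$ it has a homotopy associative and commutative multiplication whose unit is the bottom cell (\cite{Oka}, \cite{Bu2}), and we fix one. A Thom class for a virtual bundle $W$ of rank 0 is an element of $M_j^W(B)$ which restricts to a generator at each point. Such a class is invertible, by the Thom isomorphism theorem. Over $P^\infty\times P^l$, with Hopf bundles $\xi$ and $\la$, put
$$W_b=b(\xi\la-\xi),\qquad b\text{ even}.$$
These virtual bundles are complex, so classes twisted by them are central. The devices used below, of making classes agree and making them lift by raising them to a power, are familiar from the theory of periodic self-maps (\cite{HS}).

\begin{lem}\label{thom}
Let $c=L(L+9)/2$, where $L\ge1$, and let $l\ge0$. If $2^{c+3l}$ divides $b$, then $W_b$ has an $M_{5+3l}$-Thom class over $P^\infty\times P^{2^L-1}$.
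\end{lem}
\begin{proof}
We first use $M_5$. The bundle $2\la$ is trivial over $P^1$, so $W_2$ has a Thom class over $P^\infty\times P^1$. Suppose that $W_b$ has one over $P^\infty\times P^{2^u-1}$, with $u\ge1$. The space $P^{2^{u+1}-1}$ is the union of two disc bundles $B_1$ and $B_2$ over copies of $P^{2^u-1}$. They meet in a connected manifold $Z$ of dimension $2^{u+1}-2$. Choose Thom classes $T_i$ over $P^\infty\times B_i$. After multiplying $T_2$ by a unit pulled back from $P^\infty$, we have
$$T_1=(1+y)T_2\quad\text{over }P^\infty\times Z,$$
where $y$ vanishes on $P^\infty\times\{\text{point}\}$. Since $Z$ is covered by $\dim Z+1$ open sets which are contractible in $Z$, we have $y^{2^{u+1}}=0$. For $0<i<2^{u+1}$,
$$\nu\tbinom{2^{u+5}}{i}=u+5-\nu(i)\ge5.$$
Hence $(1+y)^{2^{u+5}}=1$. The $2^{u+5}$th powers of $T_1$ and $T_2$ therefore glue to a Thom class of $W_{2^{u+5}b}$. As $1+\sum_{u=1}^{L-1}(u+5)\le c$, this proves the case $l=0$.

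It remains to show that if $T$ is an $M_j$-Thom class of $W_b$, then $T^8$ lifts to $M_{j+3}$; any lift is again a Thom class. Write $M=M_j$, with multiplication $\mu$. Let $\iota:S\to M$ and $\partial:M\to\Sigma S$ be the inclusion and collapse maps, and let $\beta=\iota\partial$. The map
$$\Theta=\beta\mu-\mu(\beta\wedge1+1\wedge\beta):M\wedge M\to\Sigma M$$
vanishes on $S\wedge M$, so it has the form $\Theta'(\partial\wedge1)$. It also vanishes on $M\wedge S$, so $\Theta'\iota\partial=0$. Thus $\Theta'\iota\in\pi_0M$ is divisible by $2^j$, and is 0. It follows that $\Theta'$ is a multiple of $\iota\eta\partial$. For classes with complex twists we obtain
$$\beta(xy)=\beta x\cdot y+x\cdot\beta y+\kappa\eta\,\beta x\cdot\beta y,$$
with $\kappa=0$ or 1. Squaring three times and using $2\eta=0$ and $\eta^4=0$, we get
$$\beta(T^8)=8T^7\beta T+\kappa\eta^7(\beta T)^8=8T^7\beta T.$$
The obstruction to lifting $T^8$ is the reduction of $\beta(T^8)$ to $M_3$. It vanishes because the identity map of $M_3$ has order 8.
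\end{proof}

\begin{proof}[Proof of Theorem \ref{div}]
Put $b=n+1$, and note that $b>k+2$. By Lemma \ref{thom}, for some Moore spectrum $M=M_{j'}$ with $j'\ge j$, the bundle $W_b$ has an $M$-Thom class $T$ over $P^\infty\times P^{k+1}$. We normalize $T$ to be 1 over $P^\infty\times P^0$. Let $B$ be $P^{k+1}$ or $P^0$. We claim that for $i=0$ and $i=1$ the map
\begin{equation}\label{lin}
M^{-i}(B)\to M^{b\xi\la-i}(P^\infty\times B),\qquad u\mapsto uT\,e(b\xi),
\end{equation}
is an isomorphism.

Lin's theorem (\cite{Lin}) says that the Tate construction for the trivial action of $\Z/2$ on a finite spectrum is its 2-completion. Applied to the function spectrum $F(B_+,M)$, it says that $M^{-i}(B)$ maps isomorphically to
$$\operatorname*{colim}_aM^{a\xi-i}(P^\infty\times B),$$
where the colimit is formed using multiplication by $e(\xi)$. As $T$ is invertible, (\ref{lin}) becomes an isomorphism after $e(\xi)$ is inverted in the target. By the Gysin sequence, multiplication by $e(\xi)$ is injective on $M^W(P^\infty\times B)$ whenever the rank of $W$ exceeds $\dim B$. So the target injects into its localization, and the claim follows.

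In particular, over $P^\infty\times P^{k+1}$ we can write
\begin{equation}\label{factor}
e(b\xi\la)=w\,e(b\xi)
\end{equation}
in $M$-cohomology, with $w=uT$. The injectivity of (\ref{lin}) for $B=P^0$ shows that $w$ restricts to 1 over $P^\infty\times P^0$.

We must now pass from $b\xi$ to $\tau$. Over $P^n\times P^{k+1}$ we have $b\xi\la=(\tau\ot\la)\oplus\la$, and the last summand supplies a nowhere zero section over $P^n\times P^0$. The quotient $P^{k+1}/P^0$ is the Thom space of $\la$ over $P^k$. So by excision the resulting relative Euler class is $e(\tau\ot\la)\in\pi^{\tau\ot\la}(P^n\times P^k)$. Its image in $M$-cohomology is 0 provided that the null homotopy of $e(b\xi\la)$ over $P^n\times P^0$ given by this section extends, with coefficients in $M$, over $P^n\times P^{k+1}$.

Up to homotopy, $P^n\times B$ is the sphere bundle of $b\xi$ over $P^\infty\times B$. By the cofibration $S(b\xi)_+\to S^0\to S^{b\xi}$, a null homotopy over $P^n\times B$ amounts to a class $w$ together with a homotopy realizing (\ref{factor}). The given null homotopy over $P^n\times P^0$ has $w=1$. Two null homotopies with the same $w$ differ by an element of the cokernel of
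$$e(b\xi):M^{W_b-1}(P^\infty\times B)\to M^{b\xi\la-1}(P^\infty\times B),$$
and this cokernel is 0 by (\ref{lin}) with $i=1$. Thus (\ref{factor}) provides the required extension.

We conclude that $e(\tau\ot\la)=2^jy$ for some class $y$ over $P^n\times P^k$. The restriction of $y$ to $P^n\times P^0$ lies in $\pi^\tau(P^n)=\Z$. It is 0, since $2^j$ times it is the Euler characteristic of $P^n$, and $n$ is odd. As $S^{k-1}$ is contractible in $S^k$, the pullback of $y$ to $P^n\times S^{k-1}$ is 0. Hence $t_\la y=0$ over $P^n\times P^{k-1}$.
\end{proof}

For Theorem \ref{order} we use the following form of the nilpotence theorem of \cite{DHS}. It is due to Hopkins and Smith, and was applied to torsion exponents in \cite{BHS} and \cite{Bu1}. Let $I$ be the fiber of $S\to MU$.

\begin{thm}[\cite{Ma}; see also {\cite[Appendix B]{BHS}}]\label{nilp}
Localize at $2$. There is a function $\varphi(r)=o(r)$ with the following property. If $Y$ is a finite spectrum with cells of dimension at most $r$, and a map $Y\to S$ lifts to $I^{\wedge g}$ with $g\ge\varphi(r)$, then that map is null.
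\end{thm}

We also need a computation which will be used again in Section \ref{upper}. Let $G=(\Z/2)^d$. In a complex-oriented theory, let $\ell_\chi$ be the first Chern class of $\chi\ot\C$, and let $\Delta=\prod_{\chi\ne1}\ell_\chi$. The $2^d$ classes $\ell_\chi$, including $\ell_1=0$, are roots of the 2-series $[2](t)$. Each difference $\ell_\chi-\ell_\psi$ is a unit times $\ell_{\chi\psi}$. So the Vandermonde determinant of these roots is a unit times $\Delta^{2^{d-1}}$, and
\begin{equation}\label{vand}
\text{$\Delta^{2^{d-1}}$ annihilates every polynomial of degree $<2^d$ which vanishes at all $\ell_\chi$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{order}]
Write $\eps=\eps_G$ and $c=2^{d-1}$. Note that $\eps^2=2^N\eps$. In the $MU$-cohomology of any finite skeleton of $BG$, divide $[2](t)$ by $\prod_\chi(t-\ell_\chi)$ and apply (\ref{vand}) to the remainder. The coefficient of $t$ gives $\Delta^c(2-\Delta w)=0$ for some $w$. Each $\eps_\chi$ is pulled back from a reduced class on $P^\infty$, so its image is divisible by $\ell_\chi$. Hence $\eps^c(2-\Delta w)=0$. For $i>c$ it follows that
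$$\eps^i=2^{N(i-c)}\eps^c=(\Delta w)^{N(i-c)}\eps^c.$$
Since $\Delta$ has degree $2N$, the class $u=\eps^i$ is 0 in the $MU$-cohomology of the $(p-1)$-skeleton, where $p=2N^2(i-c)$.

Let $Y=\Sigma^\infty BG_+$, and let $Y'$ be its $(p-1)$-skeleton. Then $u$ extends to a map of two-step filtered spectra from $(Y\leftarrow Y')$ to $(S\leftarrow I)$. Take the $m$th smash power of this map, and write $Y_g\to J_g$ for the result in filtration $g$. Here $Y_g$ consists of the product cells with at least $g$ coordinates in $Y'$. So it contains every cell of dimension less than $p(m-g+1)$.

The map $MU\wedge I\to MU$ is null as a map of $MU$-modules. Hence $MU\wedge(S\leftarrow I)$ is the sum of the filtered modules $(MU\leftarrow0)$ and $(0\leftarrow MU\wedge I)$. The first is the unit. Tensoring with the second replaces a filtered module by a shift of its associated graded, tensored with $MU\wedge I$, with null transition maps. So for $g\ge0$ the map $J_{g+1}\to J_g$ is null after smashing with $MU$, and lifts to $I\wedge J_g$. Therefore $J_g\to J_0=S$ lifts to $I^{\wedge g}$. By cellular approximation of the diagonal, the restriction of $u^m$ to the skeleton of $BG$ of dimension $p(m-g+1)-1$ lifts to $I^{\wedge g}$.

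Choose $i$ and $\theta>0$ so that $2N(1-c/i)(1-\theta)>2N-\delta$. Given $j$, put $m=\lfloor j/(Ni)\rfloor$ and $g=\lceil\theta m\rceil$. For large $j$ we have $g\ge\varphi(pm)$ and $p(m-g+1)-1\ge(2N-\delta)j$. By Theorem \ref{nilp}, $u^m$ vanishes 2-locally on the required skeleton. It also vanishes after 2 is inverted, since $BG$ is then stably a point. Finally, $2^j\eps$ is a multiple of $u^m=2^{N(im-1)}\eps$.
\end{proof}

\section{Proof of upper bounds}\label{upper}
It remains to prove Theorem \ref{main2}(2). As before, $G=(\Z/2)^{h+1}$ and $N=2^{h+1}-1$. We write $\Z_2$ for the 2-adic integers. Put $q_i=(n_i+1)/2$, and define the form of degree $N$
$$f=\prod(a_1x_1+\cdots+a_hx_h-a_0x_0),$$
where the product is over all nonzero $(a_0,\ldots,a_h)\in\{0,1\}^{h+1}$. As in \cite{Da}, the obstruction is a complex-oriented Euler class of $\bigoplus2q_i\xi_i\la$. We evaluate it in Drinfeld's ring of level structures.

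\begin{prop}\label{euler}
There is a series $g\in\Z_2[[x_0,\ldots,x_h]]$, equal to $f$ plus terms of degree greater than $N$, for which the regular local ring $D=\Z_2[[x_0,\ldots,x_h]]/(2-g)$ has the following property. If $\spn(X)\ge2K$, then
$$2^{h2^h}\prod_{i=1}^h(x_i-x_0)^{q_i}\in(x_0^K,x_1^{q_1},\ldots,x_h^{q_h})D.$$
\end{prop}
\begin{proof}
Let $E$ be Morava $E$-theory of height $h+1$ with residue field $\mathbf F_2$. Put $x_0=\ell_\la$ and $x_i=\ell_{\xi_i}$. By \cite[\S5]{HKR}, $E^*(BG)$ is even and
$$A=E^0(BG)=E^0[[x_0,\ldots,x_h]]/([2](x_0),\ldots,[2](x_h)).$$
Let $P(t)$ be the Weierstrass polynomial of $[2](t)$; it has degree $2^{h+1}$. Let $D$ be the quotient of $A$ by the coefficients of $P(t)-\prod_\chi(t-\ell_\chi)$. By \cite[Proposition 4.3]{Dr}, $D$ is a complete regular local ring with residue field $\mathbf F_2$ and regular parameters $x_0,\ldots,x_h$.

The coefficient of $t$ shows that 2 is a unit times $\Delta$ in $D$. Hence $2\equiv f$ modulo the $(N+1)$st power of the maximal ideal, and $2=g(x)$ for a series $g$ of the stated form. The surjection $\Z_2[[x]]/(2-g)\to D$ is an isomorphism, because both rings are regular local rings of dimension $h+1$.

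If $\spn(X)\ge2K$, then $\tau\ot\la$ has a nowhere zero section over $X\times P^{2K-1}$. So does $\bigoplus2q_i\xi_i\la$, which contains it. The $E$-theory Euler class of the latter bundle is a unit times $z=\prod(x_i-x_0)^{q_i}$. Thus $z$ maps to 0 in $E^0(X\times P^{2K-1})$.

Now $X\times P^{2K-1}$ is the Borel construction on a product of $h+1$ unit spheres $S(U)$ of complex representations. Smashing the cofibrations $S(U)_+\to S^0\to S^U$ gives a spectral sequence of $A$-modules converging to its $E$-cohomology. Up to periodicity, the $E^2$-term is the Koszul homology $H_p$ of the sequence $x_0^K,x_1^{q_1},\ldots,x_h^{q_h}$ on $A$. The kernel of the edge map $H_0\to E^0(X\times P^{2K-1})$ is filtered by the images of differentials from $H_2,\ldots,H_{h+1}$.

By (\ref{vand}), multiplication by $\Delta^{2^h}$ on $A$ factors through $D$. The sequence is regular on $D$, so $\Delta^{2^h}H_p=0$ for $p>0$. It follows that $\Delta^{h2^h}z=0$ in $H_0$. Passing to $D$ completes the proof.
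\end{proof}

Two algebraic lemmas will show that this relation fails when $K$ is slightly larger than $N\rho$. The first removes the unknown higher terms of $g$. Let $\fa=(x_0^K,\ldots,x_h^K)$.

\begin{lem}\label{homog}
Let $F\in\Z_2[x]$ be homogeneous, and suppose that $2^sF\in\fa D$. Then for all $i\ge0$ we have $f^{s+(N+1)i}F\in(2^{i+1})+\fa$ in $\Z_2[x]$.
\end{lem}
\begin{proof}
There is a series $b$ such that
\begin{equation}\label{rel}
g^sF-(2-g)b\in\fa\Z_2[[x]],
\end{equation}
and we may assume that no monomial of $b$ lies in $\fa$. Let $r=Ns+\deg F$. Then $b$ has no terms of degree less than $r$, for otherwise twice its lowest homogeneous part would lie in $\fa$.

Let $g_n$ be the part of $g$ of degree $n$, and introduce a variable $v$. As $N$ is odd, Hensel's lemma gives $\theta\in1+v\Z_2[x][[v]]$ with
$$\theta^N+\sum_{n\ge1}\theta^{N+n}v^nf^{n-1}g_{N+n}=1.$$
The substitution $x_i\mapsto\theta vf\,x_i$ then carries $g$ to $v^Nf^{N+1}$. Apply it to (\ref{rel}), and divide each term by $(vf)^r$. Since $\theta$ is a unit, we find that
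$$f^sF=(2-v^Nf^{N+1})\sum_{n\ge0}c_nv^n\quad\text{in }(\Z_2[x]/\fa)[[v]]$$
for some $c_n\in\Z_2[x]/\fa$. Thus $f^sF=2c_0$ and $f^{N+1}c_n=2c_{n+N}$. Hence $f^{s+(N+1)i}F=2^{i+1}c_{Ni}$.
\end{proof}

The second lemma is a version in several variables of the classical argument which limits rational approximation to a logarithm by differentiating it.

\begin{lem}\label{log}
Suppose that $m\ge1$ and $N(m+h)\le K\le2^L$. Let
$$\Lambda_i=\sum_{l=1}^K\frac{2^L}{l}\,x_0^l\,x_i^{K-l}\in\Z_2[x].$$
Then $f^m\Lambda_1\cdots\Lambda_h\notin(2^{hL+1})+\fa$.
\end{lem}
\begin{proof}
Suppose the contrary. Put $R=\Z/2^{hL+1}$ and set $x_0=1$. Then $f$ becomes a nonzerodivisor of degree $N-1$ in $R[x_1,\ldots,x_h]$, divisible by $\prod x_i(1-x_i)$. We work with differential forms over $R[x,1/f]$.

Let $\Omega^q(p)$ be the free $R$-module on the terms
$$f^{-p}x^a\dlog x_{i_1}\wedge\cdots\wedge\dlog x_{i_q},\qquad a\in\Z^h,\quad i_1<\cdots<i_q.$$
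Write $|a|=\sum a_i$, and call a term \emph{negligible} if $|a|\le p(N-1)+m-K$. For $J\subset\{1,\ldots,h\}$, let $\Omega_J^q(p)$ be the span of the terms with $a_i\ge0$ for all $i\in J$, modulo the negligible ones. Both the inclusion $\Omega^q(p)\to\Omega^q(p+1)$ and the derivative $d:\Omega^q(p)\to\Omega^{q+1}(p+1)$ replace $x^a$ by a combination of monomials $x^{a+b}$, with all $b_i\ge0$ and $|b|\le N-1$. So both induce maps of the modules $\Omega_J$.

Let $C_r^q(p)=\bigoplus_{|J|=r}\Omega^q_J(p)\,[J]$, with boundary
$$\partial\bigl(\omega[j_1,\ldots,j_r]\bigr)=\sum_n(-1)^{n-1}\omega[j_1,\ldots,\widehat{j_n},\ldots,j_r].$$
This commutes with $d$. The complex $C^q_*(p)$ is a direct sum, over the terms which are not negligible, of the augmented chain complexes of the simplices on the sets $\{i:a_i\ge0\}$. It is therefore exact in degrees $r\ge1$.

Define
$$u_i=\sum_{l=1}^K\frac{2^L}lx_i^{-l},\qquad\phi_i=\frac{2^L\dlog x_i}{1-x_i},\qquad
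\omega_q=\sum_{|J|=q}\Bigl(\prod_{i\notin J}u_i\bigwedge_{i\in J}\phi_i\Bigr)[J].$$
Then $\omega_q\in C^q_q(p)$ for every $p\ge1$. We have $d\phi_i=0$ and $du_i=(1-x_i^{-K})\phi_i$, and the terms arising from $x_i^{-K}$ are negligible. Hence $d\omega_q=\partial\omega_{q+1}$.

Our supposition says that each monomial $x^a$ of $f^mu_1\cdots u_h$ has either some $a_i\ge0$, or else $|a|\le Nm-K$. In other words, $\omega_0=\partial\beta_0$ for some $\beta_0\in C^0_1(m)$. Put $\beta_{-1}=0$, and suppose that we have found $\beta_q\in C^q_{q+1}(m+q)$ with $\omega_q-d\beta_{q-1}=\partial\beta_q$. Then
$$\partial(\omega_{q+1}-d\beta_q)=d(\omega_q-\partial\beta_q)=dd\beta_{q-1}=0,$$
so exactness provides $\beta_{q+1}$. As $C_{h+1}=0$, we end with $\omega_h=d\beta_{h-1}$ in $C^h_h(m+h)$. No term with all $a_i\ge0$ is negligible when $p=m+h$, since $K\ge N(m+h)$. Therefore $\phi_1\wedge\cdots\wedge\phi_h$ is an exact form over $R[x,1/f]$.

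Each linear factor of $f$ is invertible in the ring of iterated Laurent series $R((x_1))\cdots((x_h))$. Expand an $h$-form there, and take the constant term of the coefficient of $\dlog x_1\wedge\cdots\wedge\dlog x_h$. This residue is 0 for exact forms. For $\phi_1\wedge\cdots\wedge\phi_h$ it is $2^{hL}$, which is not 0 in $R$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}(2)]
Put $r_i=\nu(q_i)$, $L=\lceil\log_2(2N\rho)\rceil$, and
$$s=h2^h+\sum_i(r_i-L),\qquad m=s+(N+1)hL,\qquad K=N(m+h).$$
Then $K=N\rho+O(\log\rho)$, with a constant depending only on $h$. For large $\rho$ we have $K\le2^L$, and $r_i-L\ge hL+1$ for all $i$. It suffices to show that $\spn(X)<2K$.

For $1\le l\le K$,
$$(-1)^l\binom{q_i}{l}=-\frac{q_i}{l}\prod_{0<n<l}\Bigl(1-\frac{q_i}{n}\Bigr),$$
and the product is congruent to 1 mod $2^{r_i-L}$. Hence
$$(x_i-x_0)^{q_i}\equiv2^{r_i-L}x_i^{q_i-K}F_i\mod(x_0^K,x_i^{q_i}),$$
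where $F_i\in\Z_2[x]$ is homogeneous of degree $K$, and is congruent mod $2^{hL+1}$ to an odd multiple of $\Lambda_i$.

Suppose that $\spn(X)\ge2K$, and substitute these expressions in Proposition \ref{euler}. Because $x_0,\ldots,x_h$ is a regular sequence in $D$, we may cancel the factors $x_i^{q_i-K}$. This leaves $2^sF_1\cdots F_h\in\fa D$. By Lemma \ref{homog} with $i=hL$,
$$f^m\Lambda_1\cdots\Lambda_h\in(2^{hL+1})+\fa,$$
contrary to Lemma \ref{log}.
\end{proof}

\end{document}
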